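\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S^2}
\newcommand{\cC}{\mathcal C}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\ip}[2]{\left\langle#1,#2\right\rangle}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\arsinh}{arsinh}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Rea}{Re}
\DeclareMathOperator{\Ima}{Im}

\title[Intertwining relativistic Hardy operators]
{A short proof of the intertwining and Strichartz estimates
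for relativistic Hardy operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $H_a=\sqrt{-\Delta}+a|x|^{-1}$ on $\R^3$, with $a>-2/\pi$.
Xiong, Yao, and Zhang recently found an explicit unitary operator that
conjugates $\sqrt{-\Delta}$ to $H_a$, proved that it is bounded on $L^p$,
and deduced Strichartz estimates for $H_a$. We give a short proof of these
results, for the same operator and the full range of exponents. The leading
term of Stirling's formula splits the intertwiner into two factors. One is
built from imaginary powers of two semigroup generators. The other is the
exponential of an operator controlled by the Hilbert transform and the
Sobolev inequality on $\Sph$. No regularity in the angular momentum and no
joint spectral multiplier theorem is needed.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and motivation}

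A massless relativistic particle without spin, moving in a Coulomb field,
is modelled by the operator
\[
 H_a=|D|+a|x|^{-1},\qquad |D|=\sqrt{-\Delta},\qquad x\in\R^3.
\]
Both terms are homogeneous of degree $-1$, so the potential is critical for
the scaling. The Kato--Herbst inequality
$\frac2\pi\int|x|^{-1}|f|^2\,dx\leq\||D|^{1/2}f\|_2^2$, see \cite{Herbst},
shows that for $a>-2/\pi$ the form
\[
 q_a[f]=\norm{|D|^{1/2}f}_2^2+a\int_{\R^3}|x|^{-1}|f(x)|^2\,dx,
 \qquad f\in H^{1/2}(\R^3),
\]
is closed and nonnegative. We fix such an $a$, and $H_a$ always denotes the
self-adjoint operator of this form.

For the second-order analogue $-\Delta+a|x|^{-2}$, Strichartz estimates are
due to Burq, Planchon, Stalker, and Tahvildar-Zadeh \cite{BPST}, and
$L^p$-bounded intertwiners to Miao, Su, and Zheng \cite{MSZ}.
Electromagnetic extensions appear in \cite{FSWZZ,DGZ}. Mizutani and Yao
\cite{MY} proved Strichartz estimates for fractional Hardy operators of
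order greater than one and left the first-order case open. In that case the
potential has long range, and for $a\neq0$ the usual wave operators do not
exist; see Ishida and Merz \cite{IM}.

Xiong, Yao, and Zhang \cite{XYZ} settled the problem for $H_a$ by
constructing an intertwiner whose Mellin symbol $w_L(\xi)$ solves a
difference equation in each angular channel. To sum the channels in $L^p$,
they make the angular parameter $L$ continuous and estimate all mixed
derivatives $\partial_\xi^j\partial_L^kw_L$. They then combine a spectral
multiplier theorem on the sphere with Wr\'obel's joint functional calculus
\cite{Wrobel}. The intertwining identity and the Sobolev bounds are obtained
by identifying cores and maximal domains of weighted forms on a cylinder.
To our knowledge this is the only proof so far.

The purpose of this paper is to replace that argument by a simpler one. We
keep $L$ an integer and use a single size estimate for the logarithmic
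derivative of $w_L$. The questions about domains disappear when one passes
to momentum space.

\subsection{Main results}

Put $\delta_a=0$ if $a\geq0$. If $-2/\pi<a<0$, let $\delta_a$ be the unique
solution in $(0,1)$ of
\begin{equation}\label{eq:delta}
 (1-\delta)\tan(\pi\delta/2)=-a.
\end{equation}
By the reflection formula, the left side is the Gamma quotient $c(\delta)$
of \cite{XYZ}. Set
\[
 \gamma_a=\frac32-\delta_a>\frac12,\qquad
 I_a=\Bigl\{p\in(1,\infty):\Bigl|\frac32-\frac3p\Bigr|<\gamma_a\Bigr\}.
\]

We now recall the intertwiner of \cite{XYZ}. Let $\cC=\R\times\Sph$, with
coordinates $(y,\omega)$, and let $\cT:L^2(\R^3)\to L^2(\cC)$ be the unitary
map
\[
 (\cT f)(y,\omega)=e^{3y/2}f(e^y\omega).
\]
Write $D_y=-i\partial_y$ and
$\Lambda=\frac12+(\frac14-\Delta_{\Sph})^{1/2}$. On spherical harmonics of
degree $\ell$, the operator $\Lambda$ is multiplication by $L=\ell+1$.
Given uniformly bounded functions $m_L(\xi)$, $L=1,2,\dots$, we denote by
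$m_\Lambda(D_y)$ the operator on $L^2(\cC)$ that acts in this channel as the
Fourier multiplier $m_L(D_y)$. Define
\begin{gather*}
 M_L(z)=2\,\frac{\Gamma\bigl(\frac{L+1+iz}2\bigr)\Gamma\bigl(\frac{L+1-iz}2\bigr)}
 {\Gamma\bigl(\frac{L+iz}2\bigr)\Gamma\bigl(\frac{L-iz}2\bigr)},\qquad
 b_L(z)=\log\Bigl(1+\frac a{M_L(z)}\Bigr),\\
 K(x)=\frac\pi2\sech^2(\pi x),\qquad
 w_L(\xi)=\exp\Bigl(-i\int_0^\xi(K*b_L)(t)\,dt\Bigr),
\end{gather*}
with the principal logarithm. On the real axis $M_L\geq2/\pi$, see
\eqref{eq:Mbound}, so $b_L$ is real and $|w_L|=1$. Hence
\begin{equation}\label{eq:W}
 W_a=\cT^{-1}w_\Lambda(D_y)\cT
\end{equation}
is unitary on $L^2(\R^3)$. We prove the two main theorems of \cite{XYZ}.

\begin{theorem}[$L^p$ bounds]\label{thm:Lp}
Let $a>-2/\pi$. Then $H_a=W_a|D|W_a^*$, and so $m(H_a)=W_am(|D|)W_a^*$,
with equality of domains, for all Borel functions $m$. If $p\in I_a$, then
$W_a$ and $W_a^*$ have bounded extensions to $L^p(\R^3)$, each the inverse
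of the other.
\end{theorem}

\begin{theorem}[Strichartz estimates]\label{thm:Str}
Let $a>-2/\pi$ and
\[
 2<r\leq\infty,\qquad 2\leq p<\frac3{\delta_a},\qquad
 \frac1r+\frac1p\leq\frac12,\qquad s=\frac32-\frac1r-\frac3p,
\]
where $3/0=\infty$. Then, for all $f\in\dot H^s(\R^3)$,
\begin{equation}\label{eq:Str}
 \norm{e^{-itH_a}f}_{L^r(\R;L^p(\R^3))}\leq C_{a,r,p}\norm{f}_{\dot H^s}.
\end{equation}
\end{theorem}

\begin{remark}
For $a<0$ the condition $p<3/\delta_a$ cannot be dropped. This was shown in
\cite{XYZ} using the heat kernel bounds of \cite{BGJP}. In
Proposition~\ref{prop:sharp} we read it off from a pole of $w_1$. That
proposition is not used in the proofs of the theorems.
\end{remark}

The proof rests on one formula. For $|\beta|<\gamma_a$,
\[
 w_L(\xi-i\beta)=\Bigl(\frac{\xi+\sqrt{L^2+\xi^2}}{L}\Bigr)^{-ia}e^{E_L(\xi)},
 \qquad |E_L(\xi)|\leq\frac CL,\quad |E_L'(\xi)|\leq\frac C{L^2+\xi^2}.
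\]
On each half-line $\pm\xi>0$, the first factor is the symbol of a product of
imaginary powers of $\Lambda$ and $|D_y|+(\Lambda^2+D_y^2)^{1/2}$. Both
operators generate contraction semigroups, so a classical theorem of Stein
applies. For the second factor, we bound the exponent $E_\Lambda(D_y)$
itself. Since $\Sph$ has dimension two, the Sobolev inequality turns any
angular multiplier into an $L^p$ multiplier at a cost of less than one power
of $L$. After this loss $E_L'$ is still integrable in $\xi$, and that is
enough.

The operator $W_a$, its holomorphic continuation and difference equation,
the bound \eqref{eq:Mbound}, the contour shift in Lemma~\ref{lem:shift}, and
the deduction of Theorem~\ref{thm:Str} from the mapping properties of $W_a$
all come from \cite{XYZ}. We prove everything that we use from that paper.
The Mellin diagonalization in Lemma~\ref{lem:form} is classical
\cite{Herbst,LOR,Yafaev}. A splitting into a singular part and a radially
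integrable remainder was used for the inverse-square potential in
\cite{MSZ}, and Lemma~\ref{lem:remainder} adapts Stechkin's argument for
multipliers of bounded variation \cite{EG}. What is new here is the
factorization above and its use to sum the angular channels.

Constants may depend on $a$ and on the exponents, but never on $L$ or $\xi$.
We abbreviate $\rho_L(\xi)=\sqrt{L^2+\xi^2}$.

\section{Quadratic forms and the intertwining identity}

In this section we diagonalize the Coulomb form, prove the factorization of
$w_L$, and deduce the intertwining identity together with the Sobolev bounds
for $W_a$.

\subsection{Mellin representation in momentum space}

Let $\widehat f$ be the unitary Fourier transform of $f\in L^2(\R^3)$.
Besides $\cT$, we use the unitary map
\[
 (\cU f)(y,\omega)=e^{-3y/2}\widehat f(e^{-y}\omega).
\]
Both $\cT$ and $\cU$ commute with rotations, and both turn the dilation
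$f\mapsto e^{3t/2}f(e^t\,\cdot)$ into the translation $y\mapsto y+t$. Thus
$\cU\cT^{-1}$ commutes with translations and rotations of $\cC$, and
therefore with every $m_\Lambda(D_y)$. Consequently,
\begin{equation}\label{eq:U}
 \cU W_a\cU^{-1}=w_\Lambda(D_y),\qquad
 \cU|D|^\sigma\cU^{-1}=e^{-\sigma y}.
\end{equation}
So $W_a$ has the same form in momentum space as in position space, while
Sobolev norms become weighted $L^2$ norms.

For $\Rea\zeta>0$, let
\[
 B(\zeta)=\int_0^1t^{\zeta-1}(1-t)^{-1/2}\,dt
 =\frac{\sqrt\pi\,\Gamma(\zeta)}{\Gamma(\zeta+1/2)}.
\]
Then
\begin{equation}\label{eq:beta}
 \frac1{M_L(z)}=\frac1{2\pi}B\Bigl(\frac{L+iz}2\Bigr)B\Bigl(\frac{L-iz}2\Bigr),
 \qquad|\Ima z|<1.
\end{equation}
Since $|B(\zeta)|\leq B(\Rea\zeta)$ and $B$ decreases on $(0,\infty)$, we
obtain
\begin{equation}\label{eq:Mbound}
 |M_L(\xi+i\tau)|\geq M_1(i\tau)=\tau\cot(\pi\tau/2),\qquad|\tau|<1.
\end{equation}
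The equality is the reflection formula, and the value at $\tau=0$ is
$2/\pi$.

\begin{lemma}\label{lem:form}
Let $f\in H^{1/2}(\R^3)$ and $g=e^{-y/2}\cU f$. Then $q_0[f]=\|g\|_2^2$ and
\begin{equation}\label{eq:form}
 q_a[f]=\ip{\bigl(1+aM_\Lambda(D_y)^{-1}\bigr)g}{g}_{L^2(\cC)}.
\end{equation}
\end{lemma}

\begin{proof}
The first identity follows from \eqref{eq:U}. Both sides of \eqref{eq:form}
are continuous on $H^{1/2}$, so we may take $f$ to be a Schwartz function.
Plancherel's theorem and the substitution $k=e^{-y}\omega$ give
\begin{align*}
 \int_{\R^3}\frac{|f|^2}{|x|}\,dx
 &=\frac1{2\pi^2}\iint\frac{\widehat f(k')\overline{\widehat f(k)}}{|k-k'|^2}\,dk\,dk'\\
 &=\frac1{4\pi^2}\iint_{\cC\times\cC}
 \frac{g(y',\omega')\overline{g(y,\omega)}}{\cosh(y-y')-\omega\cdot\omega'}
 \,dy\,d\omega\,dy'\,d\omega'.
\end{align*}
By the Funk--Hecke formula, the last kernel acts in degree $\ell$ as
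convolution in $y$ with
\[
 \frac1{2\pi}\int_{-1}^1\frac{P_\ell(u)}{\cosh y-u}\,du
 =\frac1\pi\int_{|y|}^\infty\frac{e^{-(\ell+1/2)t}}{\sqrt{2\cosh t-2\cosh y}}\,dt.
\]
Here $P_\ell$ is the Legendre polynomial, and the two sides are the standard
integral representations of $\pi^{-1}Q_\ell(\cosh y)$; see
\cite[\S\S8.71, 8.82]{GR}. To find the Fourier transform in $y$, substitute
$t=v+v'$ and $y=v-v'$ with $v,v'>0$. Then $dt\,dy=2\,dv\,dv'$ and
$2\cosh t-2\cosh y=e^t(1-e^{-2v})(1-e^{-2v'})$. The symbol is therefore
\[
 \frac2\pi\int_0^\infty\frac{e^{-(L+i\xi)v}\,dv}{\sqrt{1-e^{-2v}}}
 \int_0^\infty\frac{e^{-(L-i\xi)v'}\,dv'}{\sqrt{1-e^{-2v'}}}
 =\frac1{M_L(\xi)},
\]
by \eqref{eq:beta}. The case $\ell=0$, $\xi=0$ shows that the positive
kernel has finite mass $\pi/2$, which justifies the changes in the order of
integration.
\end{proof}

\subsection{The logarithmic symbol}

The next lemma is the only asymptotic information that we need.

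\begin{lemma}\label{lem:log}
The function $b_L$ is holomorphic for $|\Ima z|<1-\delta_a$. For each
$\tau_0<1-\delta_a$,
\begin{equation}\label{eq:b}
 b_L(\xi+i\tau)=\frac a{\rho_L(\xi)}+O\bigl(\rho_L(\xi)^{-2}\bigr)
\end{equation}
uniformly in $L\geq1$, $\xi\in\R$, and $|\tau|\leq\tau_0$.
\end{lemma}

\begin{proof}
For holomorphy, we check that $1+a/M_L$ avoids $(-\infty,0]$. If $a<0$, then
$|a/M_L|<1$ in the strip by \eqref{eq:Mbound}, because $\tau\cot(\pi\tau/2)$
decreases strictly in $|\tau|$ and equals $-a$ at $|\tau|=1-\delta_a$. For
$a\geq0$, expand $(1-t)^{-1/2}$ in powers of $t$. This gives
$B(\zeta)=\sum_{n\geq0}c_n/(\zeta+n)$ with $c_n>0$, so $\Rea B(\zeta)>0$.
By \eqref{eq:beta}, $1/M_L$ avoids $(-\infty,0]$, and hence so does
$1+a/M_L$.

Stirling's formula \cite[Eq.~5.11.13]{DLMF} gives
$B(\zeta)=\sqrt{\pi/\zeta}\,(1+O(|\zeta|^{-1}))$ for large $\zeta$ in the
right half-plane. For $z=\xi+i\tau$ we have
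$L\pm iz=(L\pm i\xi)(1+O(\rho_L^{-1}))$. Thus
$1/M_L(z)=\rho_L^{-1}+O(\rho_L^{-2})$, and \eqref{eq:b} follows when
$\rho_L(\xi)$ is large. What remains is a finite set of $L$ and a compact
set of $z$, where $b_L$ is continuous.
\end{proof}

\subsection{Factorization of the multiplier}

Convolution with $K$ widens the strip by $1/2$ and does not change the
leading term in \eqref{eq:b}. Integrating that term produces the explicit
factor.

\begin{lemma}\label{lem:factor}
The function $w_L$ extends holomorphically, without zeros, to
$|\Ima z|<\gamma_a$, and
\begin{align}
 w_L(z+i/2)&=\bigl(1+a/M_L(z)\bigr)\,w_L(z-i/2),&&|\Ima z|<1-\delta_a,
 \label{eq:difference}\\
 |w_L(\xi-i/2)|^{-2}&=1+a/M_L(\xi),&&\xi\in\R.\label{eq:modulus}
\end{align}
If $|\beta|\leq\beta_0<\gamma_a$, then
\begin{equation}\label{eq:split}
 w_L(\xi-i\beta)=e^{-ia\arsinh(\xi/L)}\,e^{E_L(\xi)},
\end{equation}
where $E_L$ is smooth, depends on $\beta$, and satisfies
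\begin{equation}\label{eq:E}
 |E_L(\xi)|\leq CL^{-1},\qquad|E_L'(\xi)|\leq C\rho_L(\xi)^{-2},
\end{equation}
with $C=C(a,\beta_0)$. In particular, $w_L^{\pm1}$ is bounded on
$|\Ima z|\leq\beta_0$, uniformly in $L$.
\end{lemma}

\begin{proof}
The kernel $K(\zeta)=\frac12(\tanh\pi\zeta)'$ is holomorphic for
$|\Ima\zeta|<1/2$. It decays exponentially on closed substrips and has
integral one along each horizontal line there. Put
\begin{equation}\label{eq:J}
 J_L(z)=\int_{\R+i\kappa}K(\zeta)\,b_L(z-\zeta)\,d\zeta,\qquad
 |\kappa|<\tfrac12,\quad|\Ima z-\kappa|<1-\delta_a.
\end{equation}
By Lemma~\ref{lem:log} and Cauchy's theorem, the integral does not depend on
$\kappa$. It continues $K*b_L$ holomorphically to $|\Ima z|<\gamma_a$. Thus
$w_L=e^{F_L}$ on this strip, where $F_L(z)=-i\int_0^zJ_L(\zeta)\,d\zeta$.

For $|\Ima z|\leq\beta_0$, choose $\kappa=\Ima z/(2\gamma_a)$. Both
inequalities in \eqref{eq:J} then hold with a margin depending only on $a$
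and $\beta_0$. Since $\rho_L$ is $1$-Lipschitz and at least $1$, we have
$\rho_L(\xi)\leq(1+|v|)\rho_L(\xi-v)$. With $z=\xi-i\beta$ and
$\zeta=v+i\kappa$, \eqref{eq:b} therefore yields
\[
 b_L(z-\zeta)=\frac a{\rho_L(\xi)}+O\bigl((1+|v|)^2\rho_L(\xi)^{-2}\bigr).
\]
Integrating against $K$, we get
\begin{equation}\label{eq:Jasym}
 J_L(\xi-i\beta)=\frac a{\rho_L(\xi)}+O\bigl(\rho_L(\xi)^{-2}\bigr),
 \qquad|\beta|\leq\beta_0.
\end{equation}
Set $E_L(\xi)=F_L(\xi-i\beta)+ia\arsinh(\xi/L)$. The derivative of
$\arsinh(\xi/L)$ is $1/\rho_L(\xi)$, so \eqref{eq:Jasym} gives
$E_L'=O(\rho_L^{-2})$. It also gives $E_L(0)=F_L(-i\beta)=O(1/L)$. As
$\int_\R\rho_L^{-2}\,d\xi=\pi/L$, this proves \eqref{eq:split} and
\eqref{eq:E}.

For $0<\tau<1/2$, use \eqref{eq:J} with $\kappa=\Ima z$ to obtain
\[
 F_L(\xi+i\tau)-F_L(\xi-i\tau)=\int_{-\tau}^\tau J_L(\xi+it)\,dt
 =\int_\R k_\tau(v)\,b_L(\xi-v)\,dv,
\]
where
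\[
 k_\tau(v)=\int_{-\tau}^\tau K(v+it)\,dt=\Ima\tanh\pi(v+i\tau)
 =\frac{\sin2\pi\tau}{\cosh2\pi v+\cos2\pi\tau}.
\]
The function $k_\tau$ is positive and has integral $2\tau$. As
$\tau\uparrow1/2$, it tends to zero in $L^1(|v|>\varepsilon)$ for every
$\varepsilon>0$. Hence
\[
 F_L(\xi+i/2)-F_L(\xi-i/2)=b_L(\xi).
\]
Exponentiation and analytic continuation give \eqref{eq:difference}.
Finally, $F_L$ is purely imaginary on $\R$, so
$F_L(\bar z)=-\overline{F_L(z)}$. The left side of the last display is thus
$-2\Rea F_L(\xi-i/2)$, which gives \eqref{eq:modulus}.
\end{proof}

\subsection{Sobolev bounds and conjugation}

An exponential weight shifts the argument of the multiplier. We apply this
fact in momentum space here, and in position space in Section~\ref{sec:Lp}.

\begin{lemma}\label{lem:shift}
If $|\beta|<\gamma_a$ and $u,\,e^{-\beta y}u\in L^2(\cC)$, then
\begin{equation}\label{eq:shift}
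 e^{-\beta y}w_\Lambda(D_y)^{\pm1}u
 =w_\Lambda(D_y-i\beta)^{\pm1}\bigl(e^{-\beta y}u\bigr).
\end{equation}
\end{lemma}

\begin{proof}
Suppose that $u=h(y)Y(\omega)$, with $h\in C_c^\infty(\R)$ and $Y$ a
spherical harmonic. Then $\widehat h$ is entire and decays rapidly in
horizontal strips, and $\widehat h(\xi-i\beta)$ is the Fourier transform of
$e^{-\beta y}h$. Moving the contour of
$\int e^{iy\xi}w_L(\xi)^{\pm1}\widehat h(\xi)\,d\xi$ from $\R$ to
$\R-i\beta$ gives \eqref{eq:shift}. Finite sums of such functions are dense
in $L^2(\cC,(1+e^{-2\beta y})\,dy\,d\omega)$. Both sides of \eqref{eq:shift}
are continuous from this space to $L^2_{\mathrm{loc}}(\cC)$, because the
symbols are uniformly bounded.
\end{proof}

\begin{proposition}\label{prop:conj}
For $0\leq\sigma<\gamma_a$, the operators $W_a^{\pm1}$ map $H^\sigma(\R^3)$
into itself, and
\begin{equation}\label{eq:Sob}
 \norm{|D|^\sigma W_a^{\pm1}f}_2\leq C\norm{|D|^\sigma f}_2.
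\end{equation}
Moreover, $H_a=W_a|D|W_a^*$.
\end{proposition}

\begin{proof}
For $f\in H^\sigma$, \eqref{eq:U} and Lemma~\ref{lem:shift} give
\[
 e^{-\sigma y}\cU W_a^{\pm1}f
 =w_\Lambda(D_y-i\sigma)^{\pm1}\bigl(e^{-\sigma y}\cU f\bigr).
\]
The symbol on the right is bounded, which proves the first assertion. Now
take $\sigma=1/2<\gamma_a$. Then $W_a$ is a bijection of $H^{1/2}$. With
$g=e^{-y/2}\cU f$, \eqref{eq:form} and \eqref{eq:modulus} yield
\[
 q_a[W_af]=\ip{\bigl(1+aM_\Lambda(D_y)^{-1}\bigr)|w_\Lambda(D_y-i/2)|^2g}{g}
 =\norm g_2^2=q_0[f].
\]
The self-adjoint operators $W_a^*H_aW_a$ and $|D|$ thus have the same closed
form, so they are equal.
\end{proof}

\section{\texorpdfstring{$L^p$}{Lp} bounds for the intertwiner}\label{sec:Lp}

We treat the two factors in \eqref{eq:split} separately. Throughout this
section $1<p<\infty$. An operator $T$ on $L^2$ is called bounded on $L^p$ if
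$\|Tu\|_p\leq C\|u\|_p$ for $u\in L^2\cap L^p$.

For $\eta\in\R$, let $\Pi_\eta=\mathbf 1_{(\eta,\infty)}(D_y)
=e^{i\eta y}\Pi_0e^{-i\eta y}$. By M.~Riesz's theorem on the Hilbert
transform, $\Pi_\eta$ is bounded on $L^p(\cC)$, with norm independent of
$\eta$.

\subsection{The explicit factor}

Call a nonnegative self-adjoint operator $A$ on $L^2(\cC)$ a
\emph{contraction generator} if $\|e^{-tA}u\|_q\leq\|u\|_q$ for all $t>0$,
$1\leq q\leq\infty$, and $u\in L^2\cap L^q$. We use the following theorem of
Stein \cite{Stein}, in the form given by Cowling \cite{Cowling}:
\emph{if $A$ is an injective contraction generator, then $A^{i\alpha}$ is
bounded on $L^p$ for every $\alpha\in\R$ and $1<p<\infty$.}

\begin{lemma}\label{lem:main}
For every $\alpha\in\R$, the multiplier with symbol
$e^{i\alpha\arsinh(\xi/L)}$ is bounded on $L^p(\cC)$.
\end{lemma}

\begin{proof}
The operators $D_y^2$ and $-\Delta_{\Sph}$, and the nonnegative constants,
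are contraction generators. The property passes to sums of commuting
operators, whose semigroups multiply. It also passes to square roots, since
by subordination $e^{-t\sqrt A}$ is an average of the operators $e^{-t'A}$,
$t'>0$. Hence $\Lambda=\frac12+(\frac14-\Delta_{\Sph})^{1/2}$ is a
contraction generator, and so are $\Lambda^2=\Lambda-\Delta_{\Sph}$ and
\[
 N=|D_y|+(\Lambda^2+D_y^2)^{1/2}.
\]
Both $\Lambda$ and $N$ are at least $1$. Since
\[
 \arsinh(\xi/L)=\sgn(\xi)\log\frac{|\xi|+\rho_L(\xi)}L,
\]
the multiplier in question equals
$\Pi_0N^{i\alpha}\Lambda^{-i\alpha}+(1-\Pi_0)N^{-i\alpha}\Lambda^{i\alpha}$.
Every factor here is bounded on $L^p$.
\end{proof}

\subsection{The remainder}

The hypothesis of the next lemma involves no comparison between different
values of $L$.

\begin{lemma}\label{lem:remainder}
If the functions $E_L\in C^1(\R)$ satisfy \eqref{eq:E}, then
$E_\Lambda(D_y)$ is bounded on $L^p(\cC)$.
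\end{lemma}

\begin{proof}
Let $\theta=|1-2/p|<1$. For any sequence $(m_L)$,
\begin{equation}\label{eq:sphere}
 \norm{m_\Lambda}_{L^p(\Sph)\to L^p(\Sph)}\leq C\sup_LL^\theta|m_L|.
\end{equation}
Indeed, for $p\geq2$ the Sobolev embedding $H^\theta(\Sph)\subset L^p(\Sph)$
and H\"older's inequality give
\[
 \norm{m_\Lambda h}_p\leq C\norm{\Lambda^\theta m_\Lambda h}_2
 \leq C\sup_LL^\theta|m_L|\,\norm h_2
 \leq C'\sup_LL^\theta|m_L|\,\norm h_p.
\]
The case $p<2$ follows by duality. Integration in $y$ gives the same bound
on $L^p(\cC)$.

Write $E_L(\xi)=E_L(-\infty)+\int_\R\mathbf 1_{\xi>\eta}\,E_L'(\eta)\,d\eta$.
Because $\sup_L|E_L'(\eta)|$ is integrable, Plancherel's and Fubini's
theorems give
\[
 E_\Lambda(D_y)=E_\Lambda(-\infty)+\int_\R\Pi_\eta\,E_\Lambda'(\eta)\,d\eta
\]
weakly on $L^2(\cC)$. By \eqref{eq:E} and \eqref{eq:sphere}, the purely
angular operators $E_\Lambda(-\infty)$ and $E_\Lambda'(\eta)$ have $L^p$
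norms at most $C$ and $C(1+\eta^2)^{\theta/2-1}$, respectively. Testing
against functions in $L^2\cap L^{p'}$, we conclude that
\[
 \norm{E_\Lambda(D_y)}_{L^p\to L^p}
 \leq C+C\int_\R(1+\eta^2)^{\theta/2-1}\,d\eta,
\]
which is finite since $\theta<1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Lp}]
The identity $H_a=W_a|D|W_a^*$ is in Proposition~\ref{prop:conj}, and the
statement about $m(H_a)$ follows from the spectral theorem.

Let $p\in I_a$ and $\beta=3/2-3/p$, so that $|\beta|<\gamma_a$. By
Lemma~\ref{lem:remainder}, the power series of $\exp(\pm E_\Lambda(D_y))$
converges in operator norm on both $L^2(\cC)$ and $L^p(\cC)$. Its sum is the
multiplier with symbol $e^{\pm E_L(\xi)}$. Together with \eqref{eq:split}
and Lemma~\ref{lem:main}, this shows that $w_\Lambda(D_y-i\beta)^{\pm1}$ is
bounded on $L^p(\cC)$.

Polar coordinates give
$\|f\|_{L^p(\R^3)}=\|e^{-\beta y}\cT f\|_{L^p(\cC)}$. For
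$f\in C_c^\infty(\R^3\setminus\{0\})$, Lemma~\ref{lem:shift} therefore
implies
\[
 \norm{W_a^{\pm1}f}_{L^p(\R^3)}
 =\norm{w_\Lambda(D_y-i\beta)^{\pm1}\bigl(e^{-\beta y}\cT f\bigr)}_{L^p(\cC)}
 \leq C\norm f_{L^p(\R^3)}.
\]
By density this holds for all $f\in L^2\cap L^p$. The operators $W_a$ and
$W_a^*$ preserve $L^2\cap L^p$ and are inverse to each other there, so their
extensions to $L^p$ are mutually inverse.
\end{proof}

\section{Strichartz estimates and sharpness}

\subsection{Transfer from the free equation}

We use the free estimate \cite{GV,KT}: if $2<r\leq\infty$, $2\leq p<\infty$,
$1/r+1/p\leq1/2$, and $s=3/2-1/r-3/p$, then
\begin{equation}\label{eq:free}
 \norm{e^{-it|D|}g}_{L^r_tL^p_x}\leq C\norm{|D|^sg}_2.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:Str}]
The hypotheses imply $0\leq s\leq3/2-3/p<\gamma_a$, and in particular
$p\in I_a$. For $f\in H^s$, Theorem~\ref{thm:Lp}, \eqref{eq:free}, and
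\eqref{eq:Sob} give, in turn,
\[
 \norm{e^{-itH_a}f}_{L^r_tL^p_x}
 \leq C\norm{e^{-it|D|}W_a^*f}_{L^r_tL^p_x}
 \leq C\norm{|D|^sW_a^*f}_2\leq C\norm{|D|^sf}_2.
\]
By \eqref{eq:Sob}, $e^{-itH_a}=W_ae^{-it|D|}W_a^*$ extends to $\dot H^s$,
with bounds uniform in $t$. Since $H^s$ is dense in $\dot H^s$, the estimate
\eqref{eq:Str} follows.
\end{proof}

\subsection{Sharpness for attractive couplings}

Beyond the range of Theorem~\ref{thm:Str}, the estimate fails for every
nonzero radial datum. The first step of the proof, averaging the evolution
in time, is taken from \cite{XYZ}.

\begin{proposition}\label{prop:sharp}
Let $-2/\pi<a<0$, $3/\delta_a\leq p\leq\infty$, and $1\leq r\leq\infty$. If
$f\in L^2(\R^3)$ is radial and nonzero, then
$e^{-itH_a}f\notin L^r_tL^p_x$.
\end{proposition}

\begin{proof}
Suppose otherwise. For $\phi\in C_c^\infty(0,\infty)$, the function
$u=\phi(H_a)f$ is the integral of $e^{-itH_a}f$ against a Schwartz function
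of $t$. Hence $u\in L^2\cap L^p\subset L^q$, where $q=3/\delta_a$. Put
$\mu_h(\beta)=\int h(x)|x|^{-3/2-\beta}\,dx$. Since $(3/2+\gamma_a)q'=3$,
H\"older's inequality on $|x|<1$ and the Cauchy--Schwarz inequality on
$|x|>1$ give
\begin{equation}\label{eq:upper}
 |\mu_u(\beta)|\leq C(\gamma_a-\beta)^{-1/q'},\qquad1/2<\beta<\gamma_a.
\end{equation}

Now $u=W_ag$ with $g=\phi(|D|)W_a^*f$. As $W_a^*f$ is radial and nonzero, we
can choose $\phi$ so that $\int\widehat g(k)|k|^{-\delta_a}\,dk\neq0$. The
Fourier transform of $|x|^{-3/2-\beta}$ is $c_\beta|k|^{\beta-3/2}$, with
$c_\beta$ positive and continuous for $0<\beta<3/2$. Therefore
$\mu_g(\beta)$ has a nonzero limit as $\beta\uparrow\gamma_a$.

Since $g\in L^2\cap L^\infty$, we have $e^{-\beta y}\cT g\in L^2(\cC)$ for
$0\leq\beta<\gamma_a$. By Lemma~\ref{lem:shift} the same is true of
$e^{-\beta y}\cT u$. For $0<\beta<\gamma_a$ both functions are then
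integrable, by the Cauchy--Schwarz inequality with exponents on either side
of $\beta$. Their integrals are $\mu_g(\beta)$ and $\mu_u(\beta)$.
Evaluating the Fourier transform of \eqref{eq:shift} at $\xi=0$, and using
\eqref{eq:difference}, we find for $1/2<\beta<\gamma_a$ that
\[
 \mu_u(\beta)=w_1(-i\beta)\mu_g(\beta)
 =\frac{M_1(i\tau)}{M_1(i\tau)+a}\,w_1(i-i\beta)\,\mu_g(\beta),
 \qquad\tau=\beta-\tfrac12.
\]
As $\beta\uparrow\gamma_a$, the denominator is $O(\gamma_a-\beta)$ by
\eqref{eq:delta} and \eqref{eq:Mbound}, while the other factors have nonzero
limits. Thus $|\mu_u(\beta)|\geq c(\gamma_a-\beta)^{-1}$ near $\gamma_a$.
This contradicts \eqref{eq:upper}, because $q'>1$.
\end{proof}

\end{document}
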